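\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EG}{\underline{E}G}

\title{Bisimplicial Completions and the Dimension of Quadric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the flag bisimplicial completion of a quadric complex,
  locally finite or not, is a classifying space for proper actions of
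  any group acting with finite stabilizers.  In the locally finite
  case we replace it by a model whose dimension is the length of the
  longest chain of maximal bicliques.  We show that this dimension is
  optimal by exhibiting torsion-free hyperbolic quadric groups of
  every cohomological dimension.  We also show that if Hoda's $K(G,1)$
  for a torsion-free quadric group $G$ has dimension $d \ge 2$, then
  $G$ has a compact $K(G,1)$ of dimension at most
  $\log_3\log_2 d + 6$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{quadric complex} is a simply connected square complex
satisfying a local condition that makes its minimal disk diagrams
$\CAT(0)$, and a \emph{quadric group} is one that acts properly and
cocompactly on such a complex \cite{Hoda:quadric}.  A quadric complex
$X$ need not be contractible, since every $K_{2,3}$ in its
$1$-skeleton $X^1$ carries a $2$-sphere.  Hoda \cite{Hoda:bis}
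remedied this by spanning a cell of dimension $m+n-2$, called a
\emph{bisimplex}, on each $K_{m,n}$ with $m,n \ge 2$.  The result is
the \emph{flag bisimplicial completion}, which we denote by
$\Bis(X^1)$.  He proved that $\Bis(X^1)$ is contractible when $X$ is
locally finite.  Hence if a torsion-free group $G$ acts properly and
cocompactly on $X$, then $\Bis(X^1)/G$ is a compact $K(G,1)$.

In this paper we dispense with both local finiteness and
torsion-freeness, and we study how much of the dimension of
$\Bis(X^1)$ is really needed.  The basic examples of quadric groups
come from $\CAT(0)$ square complexes and from $C(4)$-$T(4)$
presentations, and no quadric group contains $\mathbb{Z}^3$
\cite{HodaMunro}.  One might therefore expect two dimensions to
suffice.  We will see that all dimensions occur, but that the dimension
grows extremely slowly with the size of the bisimplices.

\subsection{Summary of Results}

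A \emph{model for $\EG$} is a $G$-CW complex with finite stabilizers in
which every finite subgroup of $G$ has a contractible fixed set.  We
let groups act on $\Bis(X^1)$ through its barycentric subdivision.

\begin{mainthm}[Theorem~\ref{thm:proper}]
  \label{main:proper}
  Let $X$ be a nonempty quadric complex, not necessarily locally
  finite.  Every finite group acting on $X$ has a contractible fixed
  set in $\Bis(X^1)$.  Hence, if $G$ acts on $X$ with finite vertex
  stabilizers, then $\Bis(X^1)$ is a model for $\EG$.  It is cocompact
  if $X$ is.
\end{mainthm}

Hoda's contractibility theorem is the case of the trivial group and a
locally finite $X$.  For locally finite $X$, the fact that the fixed
sets are nonempty is his Invariant Biclique Theorem
\cite{Hoda:quadric}.  Duda and Gui \cite{DudaGui} found fixed points
without local finiteness for finite order automorphisms of graphical
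small cancellation complexes.  The existence of \emph{some} cocompact
model for a quadric group is known: Chalopin, Chepoi, Genevois, Hirai
and Osajda \cite{CCGHO} obtain one by showing that quadric groups are
Helly.  The weakly systolic counterpart of Theorem~\ref{main:proper}
is due to Chepoi and Osajda \cite{ChepoiOsajda}, and like them we use
dismantlability.

The maximal bicliques of a connected bipartite graph $\Gamma$ are
partially ordered by inclusion of their intersections with one side of
$\Gamma$.  Let $\ell(\Gamma)$ be the supremum of the lengths of chains
in this poset, where a chain with $k+1$ elements has length $k$.  Then
$\ell(\Gamma) \le \dim \Bis(\Gamma)$, and the difference can be
arbitrarily large.

\begin{mainthm}[Theorem~\ref{thm:spine}]
  \label{main:spine}
  Let $G$ act with finite vertex stabilizers on a locally finite
  quadric complex $X$ having at least one edge.  Then there is a model
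  for $\EG$ of dimension $\ell(X^1)$.  It is cocompact if $X$ is.
\end{mainthm}

This bound is attained for every value of $\ell$, even among
torsion-free hyperbolic groups.

\begin{mainthm}[Theorem~\ref{thm:examples}]
  \label{main:examples}
  For every $n \ge 1$ there is a torsion-free hyperbolic group $G_n$
  acting freely and cocompactly on a quadric complex $X_n$ such that
  \[ \cd G_n = \ell(X_n^1) = n. \]
\end{mainthm}

To our knowledge no torsion-free quadric group of cohomological
dimension greater than two had been recorded.  For systolic groups,
examples in all dimensions are due to Januszkiewicz and
\'Swi\k{a}tkowski \cite{JS}.  Our groups $G_n$ are instances of
Osajda's construction of high dimensional hyperbolic Coxeter groups
\cite{Osajda}.  The new point is that they are quadric.  This is
because the absence of induced hexagons is preserved by each step of
that construction.

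Finally, we bound the dimension in terms of the size of the bicliques.
The dimension of $\Bis(X^1)$ is linear in this size.

\begin{mainthm}[Theorem~\ref{thm:loglog}]
  \label{main:loglog}
  Let $G$ be a torsion-free group acting properly and cocompactly on a
  quadric complex $X$.  If $X^1$ contains no $K_{p,q}$, where
  $p,q \ge 2$, then $G$ has a compact $K(G,1)$ of dimension at most
  \[ \log_3\log_2 p + \log_3\log_2 q + 9. \]
  If $\Bis(X^1)$ has dimension $d \ge 2$, then $G$ has a compact
  $K(G,1)$ of dimension at most $\log_3\log_2 d + 6$.
\end{mainthm}

The closest result we know is a doubly logarithmic bound of
Constantinescu, Kahle and Varbaro \cite{CKV} on the dimension of a
flag-no-square complex with nonzero top homology.  Our argument
concerns a different class of complexes and needs no assumption on top
homology.  It is an iterated form of the Moore bound for graphs of
girth eight.  By Theorem~\ref{main:examples}, the bound in
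Theorem~\ref{main:loglog} cannot be replaced by a constant.  We do not
know its optimal order of growth; see Remark~\ref{rmk:growth}.

\subsection{Structure of the Paper}

Section~\ref{sec:bicliques} collects background and compares several
posets of bicliques.  In Section~\ref{sec:proper} we study finite group
actions and prove Theorems~\ref{main:proper} and~\ref{main:spine}.  In
Section~\ref{sec:examples} we construct the groups $G_n$.  In
Section~\ref{sec:loglog} we bound the homotopy dimension of finite
bipartite graphs without induced hexagons and deduce
Theorem~\ref{main:loglog}.

\section{Posets, Quadric Graphs and Bicliques}
\label{sec:bicliques}

We write $\Delta_P$ for the order complex of a poset $P$ and attribute
its topological properties to $P$.  If a group $F$ acts on $P$, then
$\Delta_P$ is an $F$-CW complex whose fixed set is the order complex of
$P^F$.  Order preserving maps $f$ and $g$ with $f \le g$ pointwise are
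homotopic.  In particular, if $r \colon P \to P$ is order preserving
and $r \le \mathrm{id}$ or $r \ge \mathrm{id}$, then $P \simeq r(P)$.
A nonempty directed poset is contractible.

\begin{thm}[{Quillen \cite[Corollary~1.8]{Quillen}}]
  \label{thm:quillen}
  Let $P$ and $Q$ be posets and let $Z \subseteq P \times Q$ be
  downward closed.  If $\{y : (x,y) \in Z\}$ is contractible for every
  $x \in P$ and $\{x : (x,y) \in Z\}$ is contractible for every
  $y \in Q$, then $P \simeq Q$.
\end{thm}

Graphs are simplicial, and $N(v)$ is the set of neighbours of a vertex
$v$.  A bipartite graph comes with two \emph{sides} $V_0$ and $V_1$,
which automorphisms are allowed to exchange.  A graph is
\emph{hexagon-free} if it is bipartite and has no induced $6$-cycle.
Equivalently, it is bipartite and every closed walk of length $6$ has
a pair of opposite vertices that are adjacent.  Induced subgraphs of
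hexagon-free graphs are hexagon-free.

\begin{lem}
  \label{lem:flag}
  In a hexagon-free graph, a finite set of at least two vertices, any
  two of which have a common neighbour, has a common neighbour.
\end{lem}
\begin{proof}
  A minimal counterexample $A$ contains three distinct vertices
  $a_1,a_2,a_3$.  Let $b_i$ be a common neighbour of
  $A \setminus \{a_i\}$.  Then $b_i$ is not adjacent to $a_i$, so
  these six vertices induce a $6$-cycle.
\end{proof}

The \emph{square completion} $\overline{\Gamma}$ of a graph $\Gamma$ is
obtained by gluing a square to each embedded $4$-cycle.  We follow
\cite{Hoda:quadric} in not requiring quadric complexes to be locally
finite.  The following characterization may be taken as their
definition.

\begin{prop}[{Hoda \cite[Proposition~1.19]{Hoda:quadric}}]
  \label{prop:quadric}
  Every quadric complex is the square completion of its $1$-skeleton.
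  For a connected graph $\Gamma$ the following are equivalent.
  \begin{enumerate}
  \item $\overline{\Gamma}$ is quadric.
  \item Every isometrically embedded cycle of $\Gamma$ has length $4$.
  \item $\Gamma$ is hexagon-free and $\overline{\Gamma}$ is simply
    connected.
  \end{enumerate}
\end{prop}

We call such a graph \emph{quadric}.  These are the hereditary modular
graphs of \cite{Bandelt}.  A vertex $u$ \emph{dominates} a vertex
$v \ne u$ if $N(v) \subseteq N(u)$.  In this case $\Gamma - v$ is a
retract of $\Gamma$, and so is isometrically embedded.  By
condition~(2), deleting a dominated vertex from a quadric graph leaves
a quadric graph.

\begin{thm}[{Bandelt \cite[Theorem~2]{Bandelt}}]
  \label{thm:bandelt}
  A finite quadric graph with more than two vertices has a dominated
  vertex.
\end{thm}

Let $\Gamma$ be bipartite.  A \emph{biclique} is a set $A \cup B$,
where $A \subseteq V_0$ and $B \subseteq V_1$ are finite and nonempty
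and every vertex of $A$ is adjacent to every vertex of $B$.  Let
$\cB(\Gamma)$ be the poset of bicliques under inclusion.  A
homomorphism of bipartite graphs induces an order preserving map of
these posets.  Let $\cS(\Gamma)$ be the poset, under inclusion,
consisting of the vertices, the edges, and the bicliques with
$|A|,|B| \ge 2$.  Hoda \cite{Hoda:bis} proved that $\cS(\Gamma)$ is the
cell poset of a regular CW complex, in which such a biclique is a cell
of dimension $|A|+|B|-2$.  This complex is $\Bis(\Gamma)$, and we
identify it with $\Delta_{\cS(\Gamma)}$.

\begin{prop}
  \label{prop:compare}
  Let a finite group $F$ act on a bipartite graph $\Gamma$ without
  isolated vertices.  Then $\cS(\Gamma)^F \simeq \cB(\Gamma)^F$.
\end{prop}
\begin{proof}
  We apply Theorem~\ref{thm:quillen} to $\cS(\Gamma)^F$, the opposite
  of $\cB(\Gamma)^F$, and the set of pairs $(\sigma,K)$ with
  $\sigma \subseteq K$.

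  Fix an invariant biclique $K$.  If $K \in \cS(\Gamma)$, then the
  invariant cells contained in $K$ have a maximum.  Otherwise $K$ is a
  star with at least two leaves, and its centre is fixed.  The
  invariant cells in $K$ then form the substar spanned by the fixed
  vertices, which is contractible.

  Now fix an invariant cell $\sigma$.  If $\sigma$ is not a vertex,
  then it is the minimum of the invariant bicliques containing it.  If
  $\sigma = \{v\}$, then $K \mapsto K \cap (\{v\} \cup N(v))$ retracts
  the poset of invariant bicliques containing $v$ onto that of the
  sets $\{v\} \cup T$, with $T \subseteq N(v)$ finite, nonempty and
  invariant.  This poset is directed, and is nonempty because $F$ is
  finite.
\end{proof}

Suppose now that $\Gamma$ is locally finite.  For a nonempty subset $A$
of one side, let $A'$ be the set of common neighbours of $A$.  Let
$D_i(\Gamma)$ be the simplicial complex whose simplices are the
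nonempty $A \subseteq V_i$ with $A' \neq \emptyset$.  By
Lemma~\ref{lem:flag} it is flag if $\Gamma$ is hexagon-free.  A simplex
$A$ is \emph{closed} if $A'' = A$, that is, if it is an intersection of
neighbourhoods.  Let $P_i(\Gamma)$ be the poset of closed simplices of
$D_i(\Gamma)$.  The map $A \mapsto A'$ is an order reversing bijection
$P_0(\Gamma) \to P_1(\Gamma)$, and the maximal bicliques are the sets
$A \cup A'$ with $A$ closed.  We put
\[ P(\Gamma) = P_0(\Gamma), \qquad \ell(\Gamma) = \dim
  \Delta_{P(\Gamma)}. \]
Let $\cC(\Gamma) \subseteq \cB(\Gamma)$ consist of the bicliques
$A \cup B$ with both $A$ and $B$ closed.

\begin{prop}
  \label{prop:closed}
  Let $\Gamma$ be a locally finite bipartite graph.
  \begin{enumerate}
  \item $D_0(\Gamma) \simeq \Delta_{P(\Gamma)} \simeq D_1(\Gamma)$.
  \item $\cB(\Gamma)^F \simeq \cC(\Gamma)^F$ for every group $F$ acting
    on $\Gamma$.
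  \item $\Delta_{\cC(\Gamma)}$ is homeomorphic to $\Delta_{P(\Gamma)}$.
  \end{enumerate}
\end{prop}
\begin{proof}
  The map $A \mapsto A'' \supseteq A$ retracts the poset of simplices
  of $D_i(\Gamma)$ onto $P_i(\Gamma)$.  This gives (1), which is
  Dowker's theorem \cite{Dowker}.  If $A \cup B$ is a biclique, then
  $B'' \subseteq A'$, so $A'' \cup B''$ is a biclique containing it.
  This defines an equivariant order preserving retraction onto
  $\cC(\Gamma)$ and gives (2).  Finally, $A \cup B \mapsto [A,B']$ is
  an order reversing bijection from $\cC(\Gamma)$ to the poset of
  closed intervals of $P(\Gamma)$.  By a theorem of Walker
  \cite{Walker}, the order complex of the poset of closed intervals of
  a poset $P$ is homeomorphic to $\Delta_P$.  This gives (3).
\end{proof}

If $A_0 \subsetneq \cdots \subsetneq A_k$ is a chain in $P(\Gamma)$
with $k \ge 2$, then $|A_1| \ge 2$ and $|A_1'| \ge k$.  So
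$A_1 \cup A_1'$ is a cell of dimension at least $k$.  This justifies
the inequality $\ell(\Gamma) \le \dim\Bis(\Gamma)$ stated in the
introduction.  On the other hand, $\ell(K_{m,n}) = 0$.

\section{Finite Group Actions}
\label{sec:proper}

We begin with finite graphs.  The proof is an equivariant form of the
folding argument for complexes of graph homomorphisms \cite{BK}.

\begin{lem}
  \label{lem:finite}
  Let a group $F$ act on a finite quadric graph $\Gamma$ having at
  least one edge.  Then $\cB(\Gamma)^F$ is contractible.
\end{lem}
\begin{proof}
  We use induction on the number of vertices.  If $\Gamma$ is an edge,
  then $\cB(\Gamma)^F$ is a point.

  Suppose two distinct vertices have the same neighbourhood.  Let
  $\pi \colon \Gamma \to \Gamma_1$ be the quotient identifying vertices
  with equal neighbourhoods.  Then $F$ acts on $\Gamma_1$.  The graph
  $\Gamma_1$ is quadric, since a copy of it is obtained from $\Gamma$
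  by deleting dominated vertices one at a time.  The maps
  $K \mapsto \pi(K)$ and $L \mapsto \pi^{-1}(L)$ on bicliques are
  equivariant and order preserving, with $\pi\pi^{-1}(L) = L$ and
  $\pi^{-1}\pi(K) \supseteq K$.  Hence
  $\cB(\Gamma)^F \simeq \cB(\Gamma_1)^F$.

  Suppose instead that all neighbourhoods are distinct and $\Gamma$ is
  not an edge.  Let $O$ be the orbit of a dominated vertex, which
  exists by Theorem~\ref{thm:bandelt}.  A vertex dominating an element
  of $O$ has strictly greater degree, so it lies outside $O$.  Thus the
  vertices of $O$ may be deleted one at a time, and $\Gamma - O$ is
  quadric.  For a biclique $K$, let $K^+$ be the union of $K$ with the
  set of all vertices dominating an element of $K \cap O$.  If $x$ and
  $y$ are adjacent, $N(x) \subseteq N(u)$ and $N(y) \subseteq N(v)$,
  then $u$ and $v$ are adjacent.  Hence $K^+$ is a biclique.  So is
  $K^+ \setminus O$, as it meets both sides.  The inclusions
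  \[ K \subseteq K^+ \supseteq K^+ \setminus O \]
  show that the equivariant retraction $K \mapsto K^+ \setminus O$
  induces a homotopy equivalence
  $\cB(\Gamma)^F \to \cB(\Gamma - O)^F$.
\end{proof}

When $\Gamma$ is not locally finite its balls may be infinite, so we
need another source of finite quadric graphs.  The next lemma plays
the part that the equivariant towers of Hanlon and
Mart\'inez-Pedroza \cite{HMP} play in \cite{Hoda:quadric}.

\begin{lem}
  \label{lem:factor}
  Let a finite group $F$ act on a quadric graph $\Gamma$ and let
  $\Lambda \subseteq \Gamma$ be a finite connected invariant subgraph.
  Then the inclusion factors as a composition
  $\Lambda \to Y \to \Gamma$ of equivariant graph homomorphisms, where
  $Y$ is a finite quadric graph with an $F$-action.
\end{lem}
\begin{proof}
  Choose closed walks $\gamma_1,\ldots,\gamma_k$ generating
  $\pi_1\Lambda$, and a disk diagram $Z_i \to \overline{\Gamma}$ for
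  each $\gamma_i$.  The boundary of $Z_i$ maps into $\Lambda$.  For
  each $i$ and each $g \in F$, attach a copy of $Z_i$ to $\Lambda$
  along the $g$-translate of this boundary map.  We obtain a finite
  simply connected square complex $Z$ with an $F$-action and an
  equivariant map to $\overline{\Gamma}$.  Let $Y$ be the graph
  obtained from $Z^1$ by identifying parallel edges, and let
  $f \colon Y \to \Gamma$ be the induced homomorphism.  The boundary
  of each square of $Z$ embeds in $\Gamma$, hence in $Y$.  Since
  $\pi_1 Z^1 \to \pi_1 Y$ is onto, $\overline{Y}$ is simply connected.
  Also $Y$ is bipartite, because $\Gamma$ is.

  Suppose $Y$ has an induced $6$-cycle.  Its image is a closed walk in
  the hexagon-free graph $\Gamma$, so it has opposite vertices $u$ and
  $v$ with $f(u)$ adjacent to $f(v)$.  Add the $F$-orbit of the edge
  $uv$ to $Y$.  Then $f$ is still an equivariant homomorphism.  Each
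  new edge forms a $4$-cycle with three old edges, so $\overline{Y}$
  is still simply connected.  The vertex set is finite and does not
  change, so after finitely many such steps $Y$ is hexagon-free.  It
  is then quadric by Proposition~\ref{prop:quadric}.
\end{proof}

\begin{thm}
  \label{thm:proper}
  Let $X$ be a nonempty quadric complex.  Then $\Bis(X^1)^F$ is
  contractible for every finite group $F$ acting on $X$.  If $G$ acts
  on $X$ with finite vertex stabilizers, then $\Bis(X^1)$ is a model
  for $\EG$, and is cocompact if $X$ is.
\end{thm}
\begin{proof}
  We may assume that $\Gamma = X^1$ has an edge.  Any finite subset of
  $\cB(\Gamma)^F$ lies in $\cB(\Lambda)^F$ for some finite connected
  invariant subgraph $\Lambda$ having an edge.  By
  Lemma~\ref{lem:factor}, the inclusion
  $\cB(\Lambda)^F \to \cB(\Gamma)^F$ factors through $\cB(Y)^F$, which
  is contractible by Lemma~\ref{lem:finite}.  So $\cB(\Gamma)^F$ is
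  nonempty and each of its finite subcomplexes is null-homotopic in
  it.  Hence it is contractible, and so is $\Bis(\Gamma)^F$ by
  Proposition~\ref{prop:compare}.

  Each cell of $\Bis(\Gamma)$ has finitely many vertices, so its
  stabilizer in $G$ is finite.  If $X$ is cocompact, then $\Gamma$ is
  locally finite, so there are finitely many orbits of cells.
\end{proof}

\begin{thm}
  \label{thm:spine}
  Let $X$ be a locally finite quadric complex with at least one edge.
  Then $P(X^1)$ is contractible.  If $G$ acts on $X$ with finite vertex
  stabilizers, then $\Delta_{\cC(X^1)}$ is a model for $\EG$ of
  dimension $\ell(X^1)$, and is cocompact if $X$ is.
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:proper} and Propositions~\ref{prop:compare}
  and~\ref{prop:closed}(2), the poset $\cC(X^1)^F$ is contractible for
  every finite group $F$ acting on $X$.  Stabilizers and cocompactness
  are handled as in Theorem~\ref{thm:proper}.  The remaining
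  assertions follow from Proposition~\ref{prop:closed}(3).
\end{proof}

\section{Quadric Groups of Every Dimension}
\label{sec:examples}

Let $\Lambda$ be a nonempty finite hexagon-free graph without isolated
vertices, with sides $V_0 = S$ and $V_1 = T$.  Let $W$ be the
right-angled Coxeter group with generating set $S$ in which two
generators commute if they have a common neighbour.  Its defining graph
is the $1$-skeleton of $D_0(\Lambda)$.  We refer to \cite{Davis} for
standard facts about such groups.

Let $G$ be a normal subgroup of $W$ contained in $[W,W]$, and put
$Q = W/G$.  Abelianization induces a homomorphism
$\alpha \colon Q \to \F_2^S$.  For $w \in Q$ let $\supp w \subseteq S$
be the support of $\alpha(w)$.  For $E \subseteq S$ let $Q_E$ be the
subgroup generated by the image of $E$, and abbreviate $Q_{N(t)}$ to
$Q_t$.  The group $Q_t$ is generated by commuting involutions, so
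$\alpha$ maps it isomorphically onto $\F_2^{N(t)}$.  Therefore
\begin{equation}
  \label{eq:supp}
  \text{if $w \in Q_t$ and $E \subseteq S$, then} \quad
  w \in Q_E \iff \supp w \subseteq E.
\end{equation}
Define $\Gamma(\Lambda,G)$ to be the bipartite graph with sides
\[ V_0 = Q, \qquad V_1 = \bigsqcup_{t \in T} Q/Q_t, \]
in which an element is adjacent to the cosets containing it.  It is
locally finite and has no isolated vertices.  When $G = 1$ we write
$W_E$ and $W_t$ for $Q_E$ and $Q_t$.  The complex
$D_0(\Gamma(\Lambda,G))$ is the thickening used by Osajda
\cite{Osajda}.  For $G = [W,W]$ the construction is a version of
Danzer's power complex \cite{Danzer}.

\begin{lem}
  \label{lem:hexfree}
  The graph $\Gamma(\Lambda,G)$ is hexagon-free.
\end{lem}
\begin{proof}
  Suppose there is an induced $6$-cycle.  It consists of elements
  $w_1,w_2,w_3$ and cosets $c_i \in Q/Q_{t_i}$ such that $c_i$ contains
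  $w_j$ and $w_k$ but not $w_i$, whenever $\{i,j,k\} = \{1,2,3\}$.  Put
  $E_i = \supp(w_j^{-1}w_k) \subseteq N(t_i)$.  This is the support of
  $\alpha(w_j) + \alpha(w_k)$, so each element of $S$ lies in an even
  number of the sets $E_1,E_2,E_3$.

  The element $w_j^{-1}w_i$ lies in $Q_{t_k}$ but not in $Q_{t_i}$.  By
  \eqref{eq:supp} there is $s_i \in E_k \setminus N(t_i)$.  Then
  $s_i \notin E_i$, and so $s_i \in E_j$.  Thus $s_i$ is adjacent to
  $t_j$ and $t_k$ but not to $t_i$.  The vertices $s_i$ and $t_i$
  induce a $6$-cycle in $\Lambda$, a contradiction.
\end{proof}

\begin{lem}
  \label{lem:sc}
  The graph $\Gamma(\Lambda,1)$ is quadric, and $W$ acts on it with
  finite stabilizers and finitely many orbits of vertices and edges.
\end{lem}
\begin{proof}
  The assertion about the action is clear.  By Lemma~\ref{lem:hexfree}
  and Proposition~\ref{prop:quadric}, it remains to show that the square
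  completion is connected and simply connected.  Map the Cayley graph
  of $(W,S)$ to $\Gamma(\Lambda,1)$ by sending each edge $\{w,ws\}$ to
  some path of length $2$ from $w$ to $ws$.  Any two such paths are
  homotopic across a square.  Hence, if $s_1,\ldots,s_k \in N(t)$, the
  image of the Cayley path from $w$ labelled $s_1 \cdots s_k$ is
  homotopic, relative to its endpoints, to the walk
  \[ w,\quad wW_t,\quad ws_1 \cdots s_k. \]
  Every walk of length $2$ between elements of $W$ has this form.  So
  $\Gamma(\Lambda,1)$ is connected and every loop at $1$ is homotopic
  to the image of a loop in the Cayley graph.  Each defining relator
  of $W$ is a word in a single set $N(t)$, so its image is homotopic
  to a walk $w, wW_t, w$, which is trivial.
\end{proof}

We say that $\Lambda$ is \emph{$k$-essential} if $\ell(\Lambda) = k$
and $\widetilde{H}_k(\Delta_{P(\Lambda)};\F_2) \neq 0$.

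\begin{lem}
  \label{lem:essential}
  Suppose $\Lambda$ is $(n-1)$-essential, where $n \ge 1$, and $G$ has
  finite index in $W$.  Then $\Gamma(\Lambda,G)$ is $n$-essential, $G$
  is torsion-free and $\cd G = \ell(\Gamma(\Lambda,1)) = n$.
\end{lem}
\begin{proof}
  The poset $P(\Lambda)$ is not contractible, so it has no minimum.
  Hence $\bigcap_{t \in T} N(t) = \emptyset$.  By \eqref{eq:supp}, the
  poset $P(\Gamma(\Lambda,G))$ therefore consists of the cosets $wQ_E$
  with $E \in P(\Lambda) \cup \{\emptyset\}$.  Its chains have the form
  \[ wQ_{E_0} \subsetneq wQ_{E_1} \subsetneq \cdots \subsetneq
    wQ_{E_k}, \]
  and correspond bijectively to pairs consisting of a chain
  $E_0 \subsetneq \cdots \subsetneq E_k$ and an element of $Q/Q_{E_0}$.
  The same holds for $\Gamma(\Lambda,1)$, and so both graphs have
  $\ell = n$.

  Let $\mathcal{Z}$ be the set of chains
  $E_1 \subsetneq \cdots \subsetneq E_n$ in the support of a nonzero
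  reduced $(n-1)$-cycle of $\Delta_{P(\Lambda)}$ over $\F_2$.  Consider
  the sum of the $n$-simplices
  \[ \{w\} \subsetneq wQ_{E_1} \subsetneq \cdots \subsetneq wQ_{E_n},
    \qquad w \in Q, \quad (E_1,\ldots,E_n) \in \mathcal{Z}. \]
  A codimension one face containing a singleton $\{w\}$ lies in an even
  number of these, because $\mathcal{Z}$ is a cycle.  A codimension one
  face omitting the singleton lies in $|Q_{E_1}| = 2^{|E_1|}$ of them,
  which is also even.  So the sum is a nonzero cycle of top dimension,
  and $\Gamma(\Lambda,G)$ is $n$-essential.

  The normal subgroup $G$ meets each $W_t$ trivially.  By the
  description of chains above, it acts freely on
  $\Delta_{P(\Gamma(\Lambda,1))}$ with quotient
  $\Delta_{P(\Gamma(\Lambda,G))}$.  The first of these complexes is
  contractible, by Lemma~\ref{lem:sc} and Theorem~\ref{thm:spine}.  So
  the second is an $n$-dimensional $K(G,1)$ with nonzero homology in
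  dimension $n$.
\end{proof}

It remains to arrange hyperbolicity.  By Moussong's theorem
\cite[Chapter~12]{Davis}, the group $W$ is hyperbolic if
$D_0(\Lambda)$ has no induced $4$-cycle.  The following lemma is due to
Osajda \cite{Osajda}.  We include a proof in our notation.

\begin{lem}
  \label{lem:nosquare}
  Suppose $D_0(\Lambda)$ has no induced $4$-cycle and $G$ contains no
  nontrivial product of four elements of $\bigcup_{t} W_t$.  Then
  $D_0(\Gamma(\Lambda,G))$ has no induced $4$-cycle.
\end{lem}
\begin{proof}
  By the hypothesis on $G$, every $4$-cycle of
  $D_0(\Gamma(\Lambda,G))$ lifts to a $4$-cycle of
  $D_0(\Gamma(\Lambda,1))$, and a diagonal of the lift projects to a
  diagonal.  So we may assume $G = 1$.

  Consider the Davis complex of $W$, a $\CAT(0)$ cube complex with
  vertex set $W$ whose hyperplanes are labelled by $S$.  By
  Lemma~\ref{lem:flag}, two elements of $W$ are adjacent in
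  $D_0(\Gamma(\Lambda,1))$ if and only if they lie in a common cube.
  This holds if and only if the hyperplanes separating them pairwise
  cross.

  Suppose $w_1,w_2,w_3,w_4$ is an induced $4$-cycle, with indices taken
  modulo $4$.  Then $w_1$ and $w_3$ are separated by two disjoint
  hyperplanes, and both $w_2$ and $w_4$ must lie between these.  The
  same applies with the two pairs exchanged.  We obtain hyperplanes
  $H_i$ such that $H_i$ separates $w_i$ from the other three vertices
  and is disjoint from $H_{i+2}$.  The distinct hyperplanes $H_i$ and
  $H_{i+1}$ both separate $w_i$ from $w_{i+1}$.  So they cross, and
  their labels are distinct and commute.  Each of $H_{i-1}$ and
  $H_{i+1}$ crosses a cube containing $w_i$, and so is dual to an edge
  at $w_i$.  As they are disjoint, their labels are distinct and do not
  commute.  The four labels thus form an induced $4$-cycle of
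  $D_0(\Lambda)$, a contradiction.
\end{proof}

\begin{thm}
  \label{thm:examples}
  For every $n \ge 1$ there is a torsion-free hyperbolic group $G_n$
  acting freely and cocompactly on a quadric complex $X_n$ with
  $\cd G_n = \ell(X_n^1) = n$.
\end{thm}
\begin{proof}
  Let $\Lambda_0$ be the disjoint union of two edges.  Suppose we have
  a finite hexagon-free graph $\Lambda_{n-1}$ without isolated vertices
  that is $(n-1)$-essential and for which $D_0(\Lambda_{n-1})$ has no
  induced $4$-cycle.  The graph $\Lambda_0$ has these properties.

  The Coxeter group $W$ associated to $\Lambda_{n-1}$ is hyperbolic and
  residually finite.  So it has a finite index normal subgroup
  $G_n \subseteq [W,W]$ satisfying the hypothesis of
  Lemma~\ref{lem:nosquare}.  Let $X_n$ be the square completion of
  $\Gamma(\Lambda_{n-1},1)$.  By Lemmas~\ref{lem:sc}
  and~\ref{lem:essential}, $G_n$ and $X_n$ are as required.  By
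  Lemmas~\ref{lem:hexfree}, \ref{lem:essential}
  and~\ref{lem:nosquare}, the induction continues with
  $\Lambda_n = \Gamma(\Lambda_{n-1},G_n)$.
\end{proof}

\section{A Doubly Logarithmic Bound}
\label{sec:loglog}

The \emph{homotopy dimension} $\hd K$ of a finite complex $K$ is the
least dimension of a finite CW complex homotopy equivalent to $K$, with
$\hd \emptyset = -1$.  Joins and mapping cones are homotopy invariant.
Hence, for any map $L \to K$ of finite complexes,
\begin{equation}
  \label{eq:cone}
  \hd(K \cup \mathrm{Cone}\, L) \le \max\{\hd K,\ \hd L + 1\},
\end{equation}
and for any finite complexes $K$ and $L$ we have
$\hd(K * L) \le \hd K + \hd L + 1$.

For a finite bipartite graph $\Lambda$, let $\hd\Lambda$ be the common
homotopy dimension of the three complexes in
Proposition~\ref{prop:closed}(1).  For a vertex $v \in V_i$, let
$\Lambda_v$ be the subgraph induced on
$N(v) \cup (V_i \setminus \{v\})$.  If $v$ is not isolated, then
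$D_i(\Lambda)$ is obtained from $D_i(\Lambda - v)$ by attaching a cone
on $D_i(\Lambda_v)$.  So for every vertex $v$, on either side,
\begin{equation}
  \label{eq:delete}
  \hd\Lambda \le \max\{\hd(\Lambda - v),\ \hd\Lambda_v + 1\}.
\end{equation}

A path $u,v,w$ with $u \neq w$ is \emph{straight} if $v$ is the only
common neighbour of $u$ and $w$.  A path of length $3$ is
\emph{straight} if both of its subpaths of length $2$ are.

\begin{lem}
  \label{lem:straight}
  In a hexagon-free graph, a straight path of length $3$ is the only
  walk of length $3$ between its endpoints.
\end{lem}
\begin{proof}
  Let $v_0,v_1,v_2,v_3$ be straight and let $v_0,w_1,w_2,v_3$ be a
  walk.  Together they form a closed walk of length $6$.  The vertices
  $v_0$ and $v_3$ are not adjacent, since otherwise $v_3$ would be a
  second common neighbour of $v_0$ and $v_2$.  So, by symmetry, we may
  assume that $v_1$ is adjacent to $w_2$.  Then $w_2$ is a common
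  neighbour of $v_1$ and $v_3$, so $w_2 = v_2$.  Now $w_1$ is a common
  neighbour of $v_0$ and $v_2$, so $w_1 = v_1$.
\end{proof}

A vertex $w$ is \emph{remote} from a vertex $u$ if it is not isolated,
lies on the same side as $u$, and has no common neighbour with $u$.
For $d \ge 1$, let $\mu_d$ be the minimum number of vertices remote
from $u$, taken over all finite hexagon-free graphs $\Lambda$ with
$\hd\Lambda \ge d$ and all vertices $u$ of $\Lambda$.  Such graphs
exist by Section~\ref{sec:examples}.  The minimum is attained only at
vertices $u$ that are not isolated, since an isolated $u$ has more
remote vertices than any nonisolated vertex on its side.  If nothing is
remote from a nonisolated $u \in V_i$, then the flag complex
$D_i(\Lambda)$ is a cone.  Hence $\mu_d \ge 1$.

\begin{prop}
  \label{prop:moore}
  We have $\mu_2 \ge 2$, and $\mu_d \ge \mu_{d-1}^3/2$ for all
  $d \ge 2$.
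\end{prop}
\begin{proof}
  Fix $d \ge 2$ and put $\mu = \mu_{d-1}$.  Choose $\Lambda$ and a
  vertex $a$ realizing $\mu_d$, with $\Lambda$ having as few vertices
  as possible.  Say $a \in V_0$.  Let $R$ be the set of vertices remote
  from $a$, so that $|R| = \mu_d$.  Call the other nonisolated vertices
  of $V_0$ \emph{near}.  Put
  \[ t = \max_{b \in N(a)} |N(b) \setminus \{a\}|. \]

  \smallskip\noindent\emph{Claim 1.  If $v \notin \{a\} \cup N(a)$,
    then $\hd\Lambda_v \ge d-1$, and each edge $uv$ extends to at least
    $\mu$ straight paths $u,v,w$.}

  Deleting $v$ creates no new vertex remote from $a$.  So
  $\hd(\Lambda - v) < d$ by minimality, and $\hd\Lambda_v \ge d-1$ by
  \eqref{eq:delete}.  Hence at least $\mu$ vertices $w$ are remote from
  $u$ in $\Lambda_v$.  For each of them the path $u,v,w$ is straight in
  $\Lambda$.

  \smallskip\noindent\emph{Claim 2.  If $c \in V_1 \setminus N(a)$,
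    then some $b \in N(a)$ is adjacent to all the near neighbours of
    $c$.  In particular, $c$ has at most $t$ near neighbours, and no
    straight path $x,c,w$ has both ends near.}

  The near neighbours of $c$ form the union of the sets
  $N(b) \cap N(c)$ with $b \in N(a)$.  It suffices to show that these
  sets are nested.  If not, there are $b_1,b_2 \in N(a)$ and
  $x_1,x_2 \in N(c)$ with $x_i$ adjacent to $b_j$ if and only if
  $i = j$.  Then $a,b_1,x_1,c,x_2,b_2$ is an induced $6$-cycle, a
  contradiction.

  \smallskip
  We now count straight paths $b,x,c,w$ with $w \in R$, for two choices
  of the initial vertex $b$.  For a fixed $b$, distinct paths have
  distinct endpoints $w$ by Lemma~\ref{lem:straight}.

  First let $b \in N(a)$ realize $t$.  There are $t$ choices of
  $x \in N(b) \setminus \{a\}$, and for each of them Claim~1 gives at
  least $\mu$ choices of $c$.  Since $x$ is the only common neighbour
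  of $b$ and $c$, we have $c \notin N(a)$.  So Claim~1 gives at least
  $\mu$ choices of $w$.  As $x$ is near, all of these lie in $R$ by
  Claim~2.  Hence
  \[ |R| \ge t\mu^2. \]

  Next let $b$ be a neighbour of a vertex of $R$, so that
  $b \notin N(a)$.  Then $b$ has at least $\mu$ neighbours $x \in R$.
  Indeed, if $b$ has a near neighbour, this follows by applying
  Claims~1 and~2 to the edge from that neighbour to $b$.  If not, it
  follows from Claim~1 alone.  For each such $x$ there are at least
  $\mu$ choices of $c$, and $c \notin N(a)$ because $x \in R$.  For each
  $c$ there are at least $\mu$ choices of $w$, of which at most $t$ are
  near.  Hence
  \[ |R| \ge (\mu - t)\mu^2. \]
  Adding the two inequalities gives $2\mu_d \ge \mu^3$.

  Finally, suppose $d = 2$ and $|R| = 1$.  Let $c$ be a neighbour of the
  vertex of $R$.  By Claim~2, the near neighbours of $c$ span a simplex
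  of $D_0(\Lambda_c)$, possibly empty.  This flag complex has at most
  one further vertex, so it is a union of at most two simplices.  Then
  $\hd\Lambda_c \le 0$, contradicting Claim~1.
\end{proof}

For $n \ge 1$, let $\eta(n)$ be the maximum of $\hd\Lambda$ over all
finite hexagon-free graphs $\Lambda$ having a side with at most $n$
vertices.  Note that $\eta$ is nondecreasing and $\eta(1) = 0$.

\begin{cor}
  \label{cor:eta}
  For $n \ge 2$ we have $\eta(n) < \log_3\log_2 n + 3$.
\end{cor}
\begin{proof}
  By Proposition~\ref{prop:moore} and induction,
  $\log_2\mu_d \ge (3^{d-2}+1)/2$ for $d \ge 2$.  If
  $d = \eta(n) \ge 2$, then $n > \mu_d$, so $3^{d-2} < 2\log_2 n$.  If
  $\eta(n) \le 1$, there is nothing to prove.
\end{proof}

\begin{thm}
  \label{thm:loglog}
  Let $G$ be a torsion-free group acting properly and cocompactly on a
  quadric complex $X$, and suppose $X^1$ contains no $K_{p,q}$, where
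  $p,q \ge 2$.  Then $G$ has a compact $K(G,1)$ of dimension at most
  \[ m = \eta(p-1) + \eta(q-1) + 3 < \log_3\log_2 p + \log_3\log_2 q +
    9. \]
  If $\dim\Bis(X^1) = d \ge 2$, then $G$ has a compact $K(G,1)$ of
  dimension less than $\log_3\log_2 d + 6$.
\end{thm}
\begin{proof}
  We may assume that $X$ has an edge.  Let $G_0$ be the subgroup of
  index at most $2$ preserving the sides of $X^1$, and put
  $P = P(X^1)$.  Then $G_0$ acts freely on $\Delta_P$, which is
  contractible by Theorem~\ref{thm:spine}.  Put
  \[ P^- = \{A \in P : |A| < p\}, \qquad P^+ = P \setminus P^-. \]
  If $A \in P^+$, then $|A'| < q$.

  For $A \in P$, let $P_{<A}$ and $P_{>A}$ be the finite posets of
  elements below and above $A$.  We have $P_{<A} = P(\Lambda)$, where
  $\Lambda$ is the subgraph induced on $A$ together with those vertices
  outside $A'$ that have a neighbour in $A$.  The same description
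  applies to the opposite of $P_{>A}$, with the roles of $A$ and $A'$
  exchanged.  Hence
  \[ \hd P_{<A} \le \eta(p-1) \ \text{ for } A \in P^-, \qquad
    \hd P_{>A} \le \eta(q-1) \ \text{ for } A \in P^+. \]

  We build $\Delta_P$ in finitely many $G_0$-invariant stages.  First
  add the elements of $P^-$ in order of increasing $|A|$, and then
  those of $P^+$ in order of increasing $|A'|$.  Distinct elements
  added at the same stage are incomparable.  Adding $A \in P^-$
  attaches a cone on $P_{<A}$.  Adding $A \in P^+$ attaches a cone on
  the join
  \[ (P^- \cap P_{<A}) * P_{>A}. \]
  The finite poset $P^- \cap P_{<A}$ is downward closed in $P^-$, so it
  is itself built from cones of the first kind.  By \eqref{eq:cone}, its
  homotopy dimension is at most $\eta(p-1)+1$.  Thus every cone that we
  attach has a base of homotopy dimension at most $m-1$.

  Since the action is free and cocompact, $\Delta_P/G_0$ is built by
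  attaching finitely many such cones, one for each orbit in $P$.  By
  \eqref{eq:cone} its homotopy dimension is at most $m$, so
  $\cd G_0 \le m$.  By Serre's theorem \cite[VIII.3.1]{Brown}, a
  torsion-free group has the same cohomological dimension as its finite
  index subgroups, so $\cd G \le m$.  The group $G$ has a finite
  $K(G,1)$ by Theorem~\ref{thm:proper}, and any such group has a finite
  $K(G,1)$ of dimension $\max\{3,\cd G\}$ \cite[VIII.7.1]{Brown}.  As
  $m \ge 3$, the first assertion follows, the numerical estimate being
  Corollary~\ref{cor:eta}.

  If $\dim\Bis(X^1) = d \ge 2$, then $X^1$ contains no $K_{2,d+1}$, and
  we may take $m = \eta(d) + 3$.
\end{proof}

\begin{rmk}
  \label{rmk:growth}
  Let $f(k)$ be the greatest cohomological dimension of a torsion-free
  group acting properly and cocompactly on a quadric complex whose
  $1$-skeleton contains no $K_{k,k}$.  Repeat the proof of
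  Theorem~\ref{thm:examples} with $G_n = [W,W]$ at each step, giving up
  hyperbolicity.  Then the side $V_0$ of $\Lambda_n$ has $\tau_n$
  vertices, where $\tau_0 = 2$ and $\tau_n = 2^{\tau_{n-1}}$.  Each
  coset in $\Gamma(\Lambda_{n-1},1)$ has at most $\tau_n$ elements, so
  $f(\tau_n + 1) \ge n$.  Together with Theorem~\ref{thm:loglog}, this
  gives
  \[ \log^* k - O(1) \le f(k) \le 2\log_3\log_2 k + 9, \]
  where $\log^*$ is the iterated logarithm.  We have not determined the
  order of growth of $f$.  Nor do we know whether the doubly
  logarithmic bound holds for models for $\EG$ when $G$ has torsion.
\end{rmk}

\end{document}
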